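\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathscr H}
\newcommand{\one}{\mathbf 1}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title[The exact criterion for SAP]{The exact criterion for self-absorption\\ of Hankel systems on monoids}
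\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Qiu and Wang proved that the Hankel system of a cancellative monoid, or of a coordinatewise injective two-variable map, has the self-absorption property (SAP) under the lunar condition
\[
(ax=by,\ cx=dy,\ az=bw)\Longrightarrow(cz=dw),
\]
and they conjectured the converse. We replace the lunar condition by a strictly weaker one which is necessary and sufficient.

The conjectured converse is true when every element has finitely many factorizations. Consequently, hereditary SAP is always equivalent to the lunar condition. In general the conjecture is false, even for finitely presented monoids. In fact every cancellative monoid embeds in a SAP monoid, although Malcev's monoid does not have SAP. We also attach to each group a monoid which has SAP exactly when the group is amenable, and deduce that no set of first-order conditions characterizes SAP. Finally, we describe all the families of operators absorbed by a lunar Hankel system.
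\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Foreword: Is the lunar condition necessary?}

A failure of the lunar condition produces, in the tensor square of a Hankel system, a block of the form $\left[\begin{smallmatrix}p&r\\ q&0\end{smallmatrix}\right]$. Self-absorption forces this block to be reproduced from blocks of the original multiplication table. But a multiplication table has no empty cells. If the pattern $p,q,r$ occurs only finitely many times, a conservation of mass shows that the zero cannot be reproduced. If it occurs infinitely often, the mass in the fourth corner may escape to infinity. This paper makes both statements precise.

\section{Introduction}

By a \emph{table} we mean a map $\Phi:\cA\times\cX\to\cL$ which is injective in each variable. We write $ax$ for $\Phi(a,x)$ and call it the \emph{color} of the cell $(a,x)$. The main example is the product of a cancellative monoid. The Hankel system of $\Phi$ consists of the partial permutation matrices
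\[
\Gamma_\ell:\ell^2(\cX)\to\ell^2(\cA),\qquad \Gamma_\ell(a,x)=\one(ax=\ell),\qquad \ell\in\cL.
\]
For a finitely supported family $\beta=(\beta_\ell)$ in a $C^*$-algebra, set
\[
\Gamma(\beta)=\sum_\ell\beta_\ell\otimes\Gamma_\ell,\qquad
\hG(\beta)=\sum_\ell\beta_\ell\otimes\Gamma_\ell\otimes\Gamma_\ell .
\]
All tensor norms are minimal. Following \cite{HQW}, we say that $\Phi$ has \emph{SAP} if $\|\hG(\beta)\|=\|\Gamma(\beta)\|$ for all $\beta$. It has \emph{hereditary SAP} if all its restrictions to product sets have SAP. It is \emph{lunar} if
\begin{equation}\label{lunar}
(ax=by,\ cx=dy,\ az=bw)\Longrightarrow(cz=dw).
\end{equation}

The main result of Han, Qiu and Wang \cite[Theorems 1 and 2]{HQW} is that lunar tables have SAP, and hence hereditary SAP. It extends the self-absorption of the regular representation of a group, which follows from Fell's principle, and a result of Katsoulis \cite{Kat} on submonoids of groups. A non-SAP table of size $3\times3$ is also given in \cite{HQW}, and SAP is conjectured there to be equivalent to \eqref{lunar}. We know of no later progress on this conjecture.

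\medskip
{\flushleft\bf I. The criterion.}
The \emph{coincidence graph} of $\Phi$ is the bipartite graph on $\cA^2\sqcup\cX^2$ in which $u=(a,b)$ is joined to $v=(x,y)$ when $ax=by$. This common value is the color $\col(uv)$ of the edge. We write
\[
E_\ell(u,v)=\one(ax=by=\ell),
\]
which is the $(u,v)$ entry of $\Gamma_\ell\otimes\Gamma_\ell$. A \emph{leaf} is a connected component with at least one edge. Condition \eqref{lunar} says that every path with three edges closes up. Thus \emph{$\Phi$ is lunar if and only if every leaf is a complete bipartite graph}. In that case the leaves are those of the coupled foliations of \cite{HQW}.

A \emph{patch} $P=(U,V)$, where $U\subset\cA^2$ and $V\subset\cX^2$, is a finite connected induced subgraph with at least one edge. For $f\in\ell^2(\cA;\ell^2)$ and $g\in\ell^2(\cX;\ell^2)$, define
\[
(f*g)(\ell)=\sum_{ax=\ell}\langle g(x),f(a)\rangle=\langle(\Gamma_\ell\otimes I)g,f\rangle .
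\]

\begin{definition}[Lunar at infinity]
A patch $(U,V)$ is \emph{realizable} if, for every finite $F\subset\cL$, there are $a_u\in\cA$ and $x_v\in\cX$ such that
\begin{equation}\label{real}
\one(a_ux_v=\ell)=E_\ell(u,v)\qquad(u\in U,\ v\in V,\ \ell\in F).
\end{equation}
A table is \emph{lunar at infinity} if all its patches are realizable.
\end{definition}

\begin{definition}[Weakly lunar]
A patch $(U,V)$ is \emph{weakly realizable} if, for every finite $F\subset\cL$ and every $\varepsilon>0$, there are finitely supported unit vectors $f_u\in\ell^2(\cA;\ell^2)$ and $g_v\in\ell^2(\cX;\ell^2)$ such that
\begin{equation}\label{wreal}
|(f_u*g_v)(\ell)-E_\ell(u,v)|\le\varepsilon\qquad(u\in U,\ v\in V,\ \ell\in F).
\end{equation}
A table is \emph{weakly lunar} if all its patches are weakly realizable.
\end{definition}

A complete bipartite patch is realized by the first coordinates of its vertices, and \eqref{real} is \eqref{wreal} for Dirac masses with $\varepsilon=0$. Therefore
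\begin{equation}\label{chain}
\text{lunar}\ \Longrightarrow\ \text{lunar at infinity}\ \Longrightarrow\ \text{weakly lunar}.
\end{equation}
Both implications are strict, even for monoids (Remark~\ref{rem-strict}). We call a leaf \emph{one-dimensional} if its vertices in $\cA^2$ have distinct first coordinates. Complete leaves have this property.

\begin{mainthm}\label{thm-crit}
Let $\Phi$ be any table, for instance the product of a cancellative monoid.
\begin{itemize}
\item[(i)] $\Phi$ has SAP if and only if it is weakly lunar.
\item[(ii)] If all leaves are one-dimensional, then $\Phi$ has SAP if and only if it is lunar at infinity.
\item[(iii)] If all level sets $\Phi^{-1}(\ell)$ are finite, then $\Phi$ has SAP if and only if it is lunar.
\end{itemize}
\end{mainthm}

\begin{corollary}\label{cor-her}
For any table $\Phi$, the following are equivalent: $\Phi$ is lunar; $\Phi$ has hereditary SAP; every restriction of $\Phi$ to at most four rows and four columns has SAP.
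\end{corollary}

{\flushleft\bf II. SAP monoids which are not lunar.}
The finiteness assumption in Theorem~\ref{thm-crit}(iii) cannot be removed.

\begin{mainthm}\label{thm-mon}\leavevmode
\begin{itemize}
\item[(i)] Every cancellative monoid $\MM$ embeds in a cancellative SAP monoid. The latter can be taken finitely generated if $\MM$ is.
\item[(ii)] The finitely presented monoid
\begin{equation}\label{fp}
\big\langle a,c,x,z,g,g^{-1}\ \big|\ gg^{-1}=g^{-1}g=1,\ gax=axg,\ gcx=cxg,\ gaz=azg\big\rangle
\end{equation}
is cancellative, has SAP and is not lunar. It contains Malcev's monoid \cite{Mal}
\begin{equation}\label{malcev}
\langle a,b,c,d,x,y,z,w\mid ax=by,\ cx=dy,\ az=bw\rangle,
\end{equation}
which does not have SAP.
\item[(iii)] There is a cancellative SAP monoid with an ultrapower which does not have SAP. Hence no set of first-order sentences characterizes SAP among cancellative monoids.
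\end{itemize}
\end{mainthm}

By (i), SAP implies no condition of the same shape as \eqref{lunar}, apart from those valid in all cancellative monoids. Part (iii) explains why an analytic condition appears in Theorem~\ref{thm-crit}(i). It rests on Proposition~\ref{prop-amen}, which shows that amenability of groups is a special case of SAP.

\medskip
{\flushleft\bf III. What a lunar system absorbs.}
Under the original hypothesis of \cite{HQW}, the conclusion can be strengthened to a full absorption principle. A family $(y_\ell)_{\ell\in\cL}\subset B(K_1,K_2)$ is \emph{absorbed} by $\Phi$ if
\[
\Big\|\sum_\ell\beta_\ell\otimes\Gamma_\ell\otimes y_\ell\Big\|\le\|\Gamma(\beta)\|\quad\text{for all }\beta .
\]
It \emph{splits} if there are a Hilbert space $K$ and contractions $Q_x:K_1\to K$, $P_a:K\to K_2$ with $y_{ax}=P_aQ_x$ for all $a,x$.

\begin{mainthm}\label{thm-abs}
A table is lunar if and only if its Hankel system splits. A family is absorbed by a lunar table if and only if it splits.
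\end{mainthm}

For scalar families, the second assertion is due to Bo\.zejko and Fendler \cite{BF} for groups and to Pisier \cite[Chapter 6]{Pis01} for $\N$; see also \cite{AMZ}. Our proof adapts Jolissaint's argument \cite{Jol}, with the set of leaves in place of the group.

\medskip
{\flushleft\bf IV. The method.}
The main step (Proposition~\ref{prop-patch}) converts SAP into a state on the matrices indexed by the copies of a finite colored tree in the table. It uses the equality case of the Cauchy--Schwarz inequality, in the spirit of the description of contractive idempotent Schur multipliers \cite{KP}. The three parts of Theorem~\ref{thm-crit} come from approximating this state, restricting it to the diagonal, and evaluating it on the all-ones matrix.

The coincidence graph already appears in the Foreword of \cite{HQW}, where a sufficient condition for SAP in terms of its components is announced. Our easy implication ``lunar at infinity $\Rightarrow$ SAP'' is of that kind. The embedding in Theorem~\ref{thm-mon}(i) puts all tensor powers of a Hankel system inside one monoid. Katsoulis \cite{Kat} used the sum of all tensor powers of a representation for a similar purpose.

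\medskip
{\flushleft\bf V. The problems of Han, Qiu and Wang.}
Our results settle Problems 3--7 of \cite{HQW}.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
3 & Is every SAP monoid lunar? & No: Theorem~\ref{thm-mon}(ii)\\ \hline
4 & Does SAP pass to submonoids? & No: Theorem~\ref{thm-mon}(ii)\\ \hline
5 & Can a cancellative monoid fail SAP? & Yes: Theorem~\ref{thm-mon}(ii)\\ \hline
6 & Is every hereditary SAP monoid lunar? & Yes: Corollary~\ref{cor-her}\\ \hline
7 & Is every $4\times4$ map with SAP lunar? & Yes: Theorem~\ref{thm-crit}(iii)\\ \hline
\end{tabular}
\end{center}
For Problem 7, note that SAP gives $\|\Gamma_\ell\|^2=\|\Gamma_\ell\|$, so the map is automatically a table. We do not address Problems 1 and 2, on the polydisc, or Problem 8, on lunar polynomials.

\section{The simplest non-lunar tables: an illustration}\label{sec-ex}

Let $I$ be a set with at least two elements. The table $\Phi_I$ has rows $a_i,c_i$ and columns $x_i,z_i$, for $i\in I$. We prescribe three distinct colors
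\[
a_ix_i=p,\qquad c_ix_i=q,\qquad a_iz_i=r\qquad(i\in I),
\]
and give every other cell a color of its own. Put $s_i=c_iz_i$.

In any table, the pairs $(a,a)$ and $(x,x)$ form a complete leaf, the \emph{diagonal leaf}, on which $\hG(\beta)$ is a copy of $\Gamma(\beta)$. The other leaves of $\Phi_I$ are the paths
\[
(c_i,c_j)\overset{q}{\text{ --- }}(x_i,x_j)\overset{p}{\text{ --- }}(a_i,a_j)\overset{r}{\text{ --- }}(z_i,z_j),\qquad i\ne j.
\]
Hence $\Phi_I$ is not lunar, and
\[
\|\hG(\beta)\|=\max\Big\{\|\Gamma(\beta)\|,\ \Big\|\begin{bmatrix}\beta_p&\beta_r\\ \beta_q&0\end{bmatrix}\Big\|\Big\}.
\]

\begin{proposition}\label{prop-ex}
If $I$ is finite, then $\Phi_I$ does not have SAP. If $I$ is infinite, then $\Phi_I$ is lunar at infinity and has SAP.
\end{proposition}

\begin{proof}
For finite $I$, take $\beta_p=\beta_q=\beta_r=1$, all $\beta_{s_i}=-1$, and the other coefficients zero. Then $\|\Gamma(\beta)\|=\sqrt2$, whereas $\|\hG(\beta)\|=(1+\sqrt5)/2$.

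Let $I$ be infinite. The only incomplete patches are the paths above. Given a finite set $F$ of colors, choose $k$ with $s_k\notin F$. Then $c_k,x_k,a_k,z_k$ satisfy \eqref{real}. When $F$ is the support of $\beta$, these two rows and two columns cut the displayed $2\times2$ block out of $\Gamma(\beta)$, which gives SAP.
\end{proof}

\section{Self-absorption property: the criterion}

\subsection{Preliminaries}
Fix a table $\Phi$. By coordinatewise injectivity, \emph{distinct edges at a vertex of the coincidence graph have distinct colors}. For a patch $P=(U,V)$, let $E^P_\ell=[E_\ell(u,v)]_{u\in U,v\in V}$. Up to a zero summand, $\hG(\beta)$ is the direct sum of its blocks on the leaves. Every finite subset of a leaf lies in a patch. Hence
\begin{equation}\label{sup}
\|\Gamma(\beta)\|\le\|\hG(\beta)\|=\sup_P\Big\|\sum_\ell\beta_\ell\otimes E_\ell^P\Big\|,
\end{equation}
where the inequality comes from the diagonal leaf.

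We use the factorization theorem for completely bounded maps \cite[Theorem 1.6]{Pis03}. If $\theta$ is a complete contraction from a subspace of $B(\HH)$ to $B(K_1,K_2)$, then there are a unital $*$-representation $\pi$ of $B(\HH)$ on a Hilbert space $K$ and contractions $S:K_1\to K$, $R:K_2\to K$ such that
\begin{equation}\label{fact}
\theta(Y)=R^*\pi(Y)S .
\end{equation}

\subsection{Copies of a tree}
Let $T$ be a spanning tree of a patch $P=(U,V)$. A \emph{copy} of $T$ is a map $i$, sending $U$ to $\cA$ and $V$ to $\cX$, such that $i(u)i(v)=\col(uv)$ for every edge $uv$ of $T$. Let $Z$ be the set of copies. It contains the copy $i_0$ given by first coordinates.

Since $T$ is connected and $\Phi$ is coordinatewise injective, a copy is determined by its value at any one vertex. So, with $\HH=\ell^2(\cA)\oplus\ell^2(\cX)$, each vertex $w$ defines an isometry
\[
J_w:\ell^2(Z)\to\HH,\qquad J_we_i=e_{i(w)} .
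\]
We regard the $\Gamma_\ell$ as operators on $\HH$ and put $N^{uv}_\ell=J_u^*\Gamma_\ell J_v$. Explicitly,
\begin{equation}\label{N}
N^{uv}_\ell(i,j)=\one\big(i(u)j(v)=\ell\big),\qquad i,j\in Z .
\end{equation}

\begin{proposition}\label{prop-patch}
For a patch $P$ with a spanning tree $T$, the following are equivalent.
\begin{itemize}
\item[(a)] $\|\sum_\ell\beta_\ell\otimes E_\ell^P\|\le\|\Gamma(\beta)\|$ for all $\beta$.
\item[(b)] There is a state $\varphi$ on $B(\ell^2(Z))$ such that $\varphi(N^{uv}_\ell)=E_\ell(u,v)$ for all $u\in U$, $v\in V$, $\ell\in\cL$.
\item[(c)] $P$ is weakly realizable.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1. (a) implies (b).} Apply \eqref{fact} to the complete contraction $\Gamma_\ell\mapsto E^P_\ell$. The vectors $\zeta_u=Re_u$ and $\zeta_v=Se_v$ have norm at most one, and
\[
\langle\pi(\Gamma_\ell)\zeta_v,\zeta_u\rangle=E_\ell(u,v).
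\]
If $uv$ is an edge of color $\ell$, this number is $1$. Equality in the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|\zeta_u\|=\|\zeta_v\|=1,\qquad \pi(\Gamma_\ell)\zeta_v=\zeta_u,\qquad \pi(\Gamma_\ell^*)\zeta_u=\zeta_v .
\end{equation}

Choose a root $o\in V$ and put $W_o=I$. Moving away from $o$ along an edge $uv$ of $T$ of color $\ell$, put $W_u=\Gamma_\ell W_v$ or $W_v=\Gamma_\ell^*W_u$, according to which endpoint is reached first. By induction along $T$,
\[
\pi(W_w)\zeta_o=\zeta_w,\qquad W_wJ_o=J_w\qquad(w\in U\sqcup V).
\]
Each $W_w$ is a partial permutation matrix, so $W_w^*W_w$ is a diagonal projection. Its image under $\pi$ fixes $\zeta_o$, because $\|\zeta_w\|=\|\zeta_o\|$. Hence the product $\Pi=\prod_wW_w^*W_w$ satisfies $\pi(\Pi)\zeta_o=\zeta_o$.

A basis vector is fixed by $\Pi$ exactly when no $W_w$ annihilates it. In that case its images under the $W_w$ define a copy of $T$. Thus $\Pi=J_oJ_o^*$, and
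\[
\varphi(Y)=\langle\pi(J_oYJ_o^*)\zeta_o,\zeta_o\rangle
\]
is a state on $B(\ell^2(Z))$. Finally,
\[
\varphi(N^{uv}_\ell)=\langle\pi(\Pi W_u^*\Gamma_\ell W_v\Pi)\zeta_o,\zeta_o\rangle
=\langle\pi(\Gamma_\ell)\zeta_v,\zeta_u\rangle=E_\ell(u,v).
\]

{\it Step 2. (b) implies (c).} For self-adjoint $Y$, the number $\varphi(Y)$ is at most the supremum of $\langle Y\xi,\xi\rangle$ over finitely supported unit vectors $\xi$. By the Hahn--Banach theorem, $\varphi$ lies in the weak$^*$ closed convex hull of the corresponding vector states. So, given $F$ and $\varepsilon$, there is a finitely supported unit vector $h\in\ell^2(Z;\ell^2)$ with
\[
|\langle(N^{uv}_\ell\otimes I)h,h\rangle-E_\ell(u,v)|\le\varepsilon\qquad(u\in U,\ v\in V,\ \ell\in F).
\]
The unit vectors $f_u=(J_u\otimes I)h$ and $g_v=(J_v\otimes I)h$ satisfy \eqref{wreal}.

{\it Step 3. (c) implies (a).} Let $F$ contain the support of $\beta$ and the colors of $P$, and let $f_u,g_v$ satisfy \eqref{wreal}. We first show that the $f_u$ are almost orthonormal. Given $u\ne u'$ in $U$, choose an edge $uv$ of $P$ and let $\ell$ be its color. Then
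\[
\|(\Gamma_\ell\otimes I)g_v-f_u\|^2\le2-2\operatorname{Re}(f_u*g_v)(\ell)\le2\varepsilon .
\]
Since $v$ has only one edge of color $\ell$, we have $E_\ell(u',v)=0$. Therefore
\[
|\langle f_u,f_{u'}\rangle|\le|(f_{u'}*g_v)(\ell)|+\sqrt{2\varepsilon}\le\varepsilon+\sqrt{2\varepsilon}.
\]
The same argument with $\Gamma_\ell^*$ applies to the $g_v$.

Define $R_\varepsilon e_u=f_u$ and $S_\varepsilon e_v=g_v$. As $U$ and $V$ are finite, $\|R_\varepsilon\|$ and $\|S_\varepsilon\|$ tend to $1$ when $\varepsilon\to0$. Also $R_\varepsilon^*(\Gamma_\ell\otimes I)S_\varepsilon\to E^P_\ell$ for $\ell\in F$. We obtain (a) by letting $\varepsilon\to0$ in
\[
\Big\|\sum_\ell\beta_\ell\otimes R_\varepsilon^*(\Gamma_\ell\otimes I)S_\varepsilon\Big\|\le\|R_\varepsilon\|\,\|S_\varepsilon\|\,\|\Gamma(\beta)\|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-crit}}
Part (i) follows from \eqref{sup} and Proposition~\ref{prop-patch}. By \eqref{chain}, only the necessity in (ii) and (iii) remains. Assume that $\Phi$ has SAP. Fix a patch $P$, a spanning tree $T$ and a state $\varphi$ as in Proposition~\ref{prop-patch}(b).

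\medskip
{\flushleft\it Proof of (ii).}
We claim that if $N^{uv}_\ell$ has a non-zero diagonal entry, then it is a diagonal matrix. Suppose that $N^{uv}_\ell(k,k)=N^{uv}_\ell(i,j)=1$. The map $w\mapsto(k(w),j(w))$ sends edges of $T$ to edges of the coincidence graph, so its image lies in a single leaf. The equality $k(u)k(v)=\ell=i(u)j(v)$ says that $(k(u),i(u))$ is adjacent to $(k(v),j(v))$. Hence this leaf contains both $(k(u),i(u))$ and $(k(u),j(u))$. One-dimensionality gives $i(u)=j(u)$, so $i=j$. This proves the claim.

Let $D^{uv}_\ell$ be the diagonal part of $N^{uv}_\ell$. It is a projection, equal to $N^{uv}_\ell$ or to $0$. If it is $0$, then $i_0(u)i_0(v)\ne\ell$, so $E_\ell(u,v)=0$. In both cases
\[
\varphi(D^{uv}_\ell)=E_\ell(u,v).
\]
Let $F$ be finite. For each $(u,v,\ell)\in U\times V\times F$, take $D^{uv}_\ell$ if $E_\ell(u,v)=1$, and $I-D^{uv}_\ell$ otherwise. The state $\varphi$ equals $1$ on each of these finitely many diagonal projections, hence on their product. So the product fixes some $e_i$. Then $a_u=i(u)$ and $x_v=i(v)$ satisfy \eqref{real}.

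\medskip
{\flushleft\it Proof of (iii).}
A copy of $T$ is determined by the cell to which it sends a fixed edge, and this cell lies in a fixed level set. Hence $Z$ is finite. By \eqref{N}, the sum $\sum_\ell N^{uv}_\ell$ has finitely many non-zero terms and equals the all-ones matrix $\mathbb J$ on $Z$, whatever $u$ and $v$ are. Therefore
\[
\one(uv\text{ is an edge})=\sum_\ell E_\ell(u,v)=\varphi(\mathbb J)\qquad(u\in U,\ v\in V).
\]
The right side does not depend on $(u,v)$, and $P$ has an edge. So $P$ is complete bipartite. Since $P$ was arbitrary, $\Phi$ is lunar. \qed

\subsection{Proof of Corollary~\ref{cor-her}}
Restrictions of a lunar table are lunar, so they have SAP. Conversely, a failure of \eqref{lunar} involves at most four rows and four columns. The restriction to them is a finite non-lunar table, which fails SAP by Theorem~\ref{thm-crit}(iii). \qed

\section{Hankel systems on monoids}

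\subsection{A transfer lemma}

\begin{lemma}\label{lem-transfer}
Let $\NN$ be a cancellative monoid, and let $\Phi$ be the restriction of its product to $\cA\times\cX$, where $\cA,\cX\subset\NN$. Let $P=(U,V)$ be a patch of $\NN$. Suppose that we are given $u'\in\cA^2$, $v'\in\cX^2$ and $s_u,t_v\in\NN$, for $u\in U$ and $v\in V$, such that $uv$ is an edge exactly when $u'v'$ is, and in that case
\[
\col(uv)=s_u\col(u'v')\,t_v .
\]
If $\Phi$ is weakly lunar, then $P$ is weakly realizable. If $\Phi$ is lunar at infinity, then $P$ is realizable.
\end{lemma}

\begin{proof}
The vertices $u',v'$ form a patch $P'$ of $\Phi$. For finite $F\subset\NN$, the set
\[
F'=\{\ell\in\NN: s_u\ell t_v\in F\text{ for some }u,v\}
\]
is finite by cancellativity. Choose $f_{u'},g_{v'}$ satisfying \eqref{wreal} for $P'$ and $F'$. Define unit vectors by $f_u(s_ua)=f_{u'}(a)$ and $g_v(xt_v)=g_{v'}(x)$, extended by zero. The functions $f_u*g_v$ and $E_{\bullet}(u,v)$ are the push-forwards of $f_{u'}*g_{v'}$ and $E_\bullet(u',v')$ under the injection $\ell\mapsto s_u\ell t_v$. Thus \eqref{wreal} holds for $P$ and $F$. The construction preserves Dirac masses, which gives the second assertion.
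\end{proof}

\begin{proposition}\label{prop-semi}
Let a group $G$ act by automorphisms on a cancellative monoid $\MM$. If $\MM$ is lunar at infinity, then so is $\MM\rtimes G$. The same holds for SAP.
\end{proposition}

\begin{proof}
The monoid $\MM\rtimes G$ is cancellative. Let $\rho$ be its projection onto $G$, so that $\MM=\rho^{-1}(1)$. If $(n_1,n_2)$ is joined to $(n_3,n_4)$, then $n_1n_3=n_2n_4$, whence
\[
\rho(n_1)^{-1}\rho(n_2)=\rho(n_3)\rho(n_4)^{-1}.
\]
So this element $g\in G$ is constant on each leaf. The vertices of the leaf can then be written
\[
u=(ha,\,hbg),\qquad v=(xk,\,g^{-1}yk),\qquad h,k\in G,\quad a,b,x,y\in\MM .
\]
They are adjacent exactly when $ax=by$, and then the color is $h(ax)k$. Apply Lemma~\ref{lem-transfer} with $u'=(a,b)$, $v'=(x,y)$, $s_u=h$ and $t_v=k$. For SAP, use also Theorem~\ref{thm-crit}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm-mon}(i)}
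Say that a function $[0,1)\to\MM$ has \emph{level $n$} if it is constant on each interval $[k2^{-n},(k+1)2^{-n})$. The functions having some level form a cancellative monoid $\widetilde\MM$ under the pointwise product. It contains $\MM$ as the constants.

Take a patch of $\widetilde\MM$ and a finite set $F\subset\widetilde\MM$. Choose $n$ such that the elements of $F$ and the coordinates of all vertices have level $n$. For $u=(a,b)$, let $a_u$ be equal to $a$ on the left half, and to $b$ on the right half, of each of the $2^n$ intervals. Define $x_v$ from $v=(x,y)$ in the same way. Then $a_ux_v$ equals $ax$ on the left halves and $by$ on the right halves. For $\ell$ of level $n$, it follows that $a_ux_v=\ell$ if and only if $ax=by=\ell$. This is \eqref{real}. Hence $\widetilde\MM$ is lunar at infinity, and it has SAP.

Now suppose that $\MM$ has a finite generating set. Thompson's group $\mathbf F$ is a finitely generated group of increasing homeomorphisms of $[0,1]$. It preserves the dyadic rationals and acts transitively on increasing pairs of dyadic rationals in $(0,1)$ \cite{CFP}. It acts on $\widetilde\MM$ by change of variable. The monoid $\widetilde\MM$ is generated by the functions equal to a generator of $\MM$ on a half-open interval with dyadic endpoints, and to $1$ elsewhere. These functions form finitely many $\mathbf F$-orbits. Hence $\widetilde\MM\rtimes\mathbf F$ is finitely generated. It has SAP by Proposition~\ref{prop-semi}. \qed

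\subsection{The monoid of a table}
The next construction follows the pattern of Malcev's example \cite{Mal}. Let $\Phi:\cA\times\cX\to\cL$ be a surjective table with $\cA,\cX,\cL$ disjoint, and put
\[
\MM_\Phi=\langle\,\cA\sqcup\cX\sqcup\cL\mid ax=\Phi(a,x)\text{ for }a\in\cA,\ x\in\cX\,\rangle .
\]
The rules $ax\to\Phi(a,x)$ shorten words, and their left sides cannot overlap. So each element has a unique \emph{reduced} word, in which no letter of $\cA$ is immediately followed by a letter of $\cX$. The product of two reduced words needs at most one reduction, at the junction. Thus the factorizations of a reduced word $t$ are of two kinds:
\begin{itemize}
\item[(F1)] $t_1\cdot t_2$, where $t$ is the concatenation of $t_1$ and $t_2$;
\item[(F2)] $(t_1a)\cdot(xt_2)$, where $t$ is the word $t_1\ell t_2$ and $\Phi(a,x)=\ell$.
\end{itemize}
Give degree $1$ to the letters of $\cA\sqcup\cX$ and degree $2$ to those of $\cL$. The degree of either factor determines the kind of the factorization and the words $t_1,t_2$. In (F2), each of $a,x$ determines the other. Hence $\MM_\Phi$ is cancellative. Its product restricts to $\Phi$ on $\cA\times\cX$.

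\begin{lemma}\label{lem-descent}
Let $\NN$ be a cancellative monoid, and let $\cA,\cX,\cL$ be disjoint subsets of $\NN\setminus\{1\}$ with $\cA\cX\subset\cL$. Assume that $st\in\cL$ implies $s=1$, or $t=1$, or $(s,t)\in\cA\times\cX$. If $\NN$ has SAP, then so does the restriction $\Phi$ of its product to $\cA\times\cX$.
\end{lemma}

\begin{proof}
Complete patches are realizable, so consider an incomplete patch $P=(U,V)$ of $\Phi$. Then $|U|,|V|\ge2$, and $P$ is also a patch of $\NN$. Let $T$ be a spanning tree, and let $i$ be a copy of $T$ in $\NN$.

Suppose that $i(u)=1$ for some $u\in U$. Each neighbor $v$ of $u$ in $T$ has $i(v)\in\cL$. By the assumption, each neighbor $u'$ of $v$ in $T$ then has $i(u')=1$. So $i=1$ on all of $U$. Since $|U|\ge2$, some $v\in V$ lies on two edges of $T$. Both have color $i(v)$, which is impossible. In the same way $i(v)\neq1$ for all $v\in V$. Hence $i(U)\subset\cA$ and $i(V)\subset\cX$.

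So $T$ has the same copies in $\NN$ and in $\Phi$. Condition (b) of Proposition~\ref{prop-patch} therefore passes from $\NN$ to $\Phi$. Thus $\Phi$ is weakly lunar.
\end{proof}

\begin{proposition}\label{prop-MPhi}
The monoid $\MM_\Phi$ has SAP if and only if $\Phi$ does. If $\Phi$ is lunar at infinity, then so is $\MM_\Phi$.
\end{proposition}

\begin{proof}
The ``only if'' part follows from Lemma~\ref{lem-descent}. For the rest, we describe the leaves of $\MM_\Phi$.

In any cancellative monoid and for fixed $m$, the vertices $(s,sm)$ and $(mt,t)$, with $s,t$ arbitrary, form a complete leaf. So do the vertices $(sm,s)$ and $(t,mt)$. Consider an edge of an incomplete leaf, given by $s_1s_1'=s_2s_2'=t$. By the preceding remark, neither of $s_1,s_2$ is a left factor of the other.

The left factors of $t$ are its prefixes and the words $t_1a$ in (F2). The word $t_1a$ lies between the consecutive prefixes $t_1$ and $t_1\ell$, both in degree and for left divisibility. So, among two left factors of $t$ of different degrees, one is a left factor of the other. Hence $s_1$ and $s_2$ are distinct and have the same degree. Both factorizations are then of kind (F2), with the same $t_1,t_2$.

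It follows that all vertices of an incomplete leaf have the form
\[
u=(s_ua,\,s_ub),\qquad v=(xt_v,\,yt_v),\qquad a,b\in\cA,\quad x,y\in\cX .
\]
They are adjacent exactly when $ax=by$, and then the color is $s_u(ax)t_v$. Lemma~\ref{lem-transfer} and Theorem~\ref{thm-crit}(i) finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-mon}(ii)}
For the tables of Section~\ref{sec-ex}, eliminating the generators in $\cL$ gives
\[
\MM_{\Phi_I}=\langle a_i,c_i,x_i,z_i\ (i\in I)\mid a_ix_i=a_jx_j,\ c_ix_i=c_jx_j,\ a_iz_i=a_jz_j\ (i,j\in I)\rangle .
\]
This monoid is not lunar, since its product restricts to $\Phi_I$.

The group $\Z$ acts on $\MM_{\Phi_\Z}$ by shifting the indices. Let $g$ be its generator, and write $a_i=g^iag^{-i}$, and similarly for $c,x,z$. The relations above then say exactly that $g$ commutes with $ax$, $cx$ and $az$. So $\MM_{\Phi_\Z}\rtimes\Z$ has the presentation \eqref{fp}. It is cancellative and not lunar. By Propositions~\ref{prop-ex}, \ref{prop-MPhi} and~\ref{prop-semi}, it is lunar at infinity, so it has SAP.

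The monoid \eqref{malcev} is $\MM_{\Phi_{\{0,1\}}}$. It embeds in $\MM_{\Phi_\Z}$, because reduced words remain reduced. By (F1) and (F2), each of its elements has finitely many factorizations. Since it is not lunar, it fails SAP by Theorem~\ref{thm-crit}(iii). \qed

\begin{remark}
The failure can be seen explicitly. In Malcev's monoid take the $2\times2$ coefficients
\[
\beta_p=2e_{11},\qquad\beta_r=2e_{12},\qquad\beta_q=2e_{21},\qquad\beta_{s_0}=\beta_{s_1}=-e_{22}.
\]
Up to a zero summand, $\Gamma(\beta)$ is the direct sum of two copies of $\left[\begin{smallmatrix}2&2\\2&-1\end{smallmatrix}\right]$, a block row and a block column. The last two come from the factorizations $1\cdot\ell$ and $\ell\cdot1$, and have norm $\sqrt8$. So $\|\Gamma(\beta)\|=3$. On the other hand, $\hG(\beta)$ contains $\left[\begin{smallmatrix}2&2\\2&0\end{smallmatrix}\right]$, whose norm is $1+\sqrt5$.

Now consider the sequences in Malcev's monoid which are eventually $1$. They form a cancellative monoid. Since $1$ has only the trivial factorization, the coefficients $\beta^{\otimes n}$ on the first $n$ coordinates give a ratio of at least $((1+\sqrt5)/3)^n$. So this monoid satisfies no inequality $\|\hG(\cdot)\|\le\kappa\|\Gamma(\cdot)\|$ with $\kappa$ finite.
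\end{remark}

\subsection{Amenability as a case of SAP}
We use two classical facts on discrete groups \cite[Theorem 2.6.8]{BO}. The full and reduced $C^*$-algebras of an amenable group coincide. A non-amenable group $G$ has a finite subset $S$ with $\|\sum_{s\in S}\lambda_G(s)\|<|S|$.

Let $G$ be a group and $I$ an infinite set. Put
\[
\Lambda=G\times\Z_2\times\Z_2,\qquad\Omega=(\Lambda\sqcup\Z_2\sqcup\Z_2)\times I .
\]
The group $\Lambda$ acts on $\Omega$ as follows. It acts on itself by left translation, on the two copies of $\Z_2$ by translation through its second and third coordinates respectively, and trivially on $I$. Let $\sigma$ be the resulting representation on $\ell^2(\Omega)$.

The table $\Psi_{G,I}$ has rows $\{0,1\}\times\Omega$ and columns $\Lambda\times\Omega$. In the column $(k,\omega)$, the row $(0,\omega)$ has color $(0,k)$ and the row $(1,k\omega)$ has color $(1,k)$. We call these the \emph{main} colors. Every other cell has a color of its own. This map is coordinatewise injective.

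\begin{proposition}\label{prop-amen}
The table $\Psi_{G,I}$ has SAP if and only if $G$ is amenable. The same holds for the monoid $\MM_{\Psi_{G,I}}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-MPhi}, it suffices to treat the table. We have $\Gamma_{(j,k)}=e_{j,k}\otimes\sigma(k)^j$, where the $e_{j,k}$ are matrix units. For $\beta$ supported on the main colors and a unitary representation $\tau$ of $\Lambda$, put
\[
Y_\tau(\beta)=\sum_{j\in\{0,1\},\,k\in\Lambda}\beta_{(j,k)}\otimes e_{j,k}\otimes\tau(k)^j .
\]
Then $\|\Gamma(\beta)\|=\|Y_\sigma(\beta)\|$. The $e_{j,k}\otimes e_{j,k}$ are again matrix units, so $\|\hG(\beta)\|=\|Y_{\sigma\otimes\sigma}(\beta)\|$.

Suppose that $G$, and hence $\Lambda$, is amenable. Let $\beta$ be any finitely supported family, and let $\beta'$ be its restriction to the main colors. Since $\sigma$ contains $\lambda_\Lambda$,
\[
\|\hG(\beta')\|=\|Y_{\sigma\otimes\sigma}(\beta')\|\le\|Y_{\lambda_\Lambda}(\beta')\|\le\|\Gamma(\beta')\| .
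\]
The operator $\Gamma(\beta')$ is a direct sum of identical blocks indexed by $I$, and $\Gamma(\beta)$ differs from it in finitely many cells. So one of these blocks is a submatrix of $\Gamma(\beta)$, and $\|\Gamma(\beta')\|\le\|\Gamma(\beta)\|$. A color occupying a single cell occurs only on the diagonal leaf. Therefore
\[
\|\hG(\beta)\|\le\max\{\|\Gamma(\beta)\|,\|\hG(\beta')\|\}=\|\Gamma(\beta)\|.
\]

Suppose that $G$ is not amenable, and choose $S$ as above. Put $\Sigma=S\times\Z_2\times\Z_2$ and $\chi(g,n_1,n_2)=(-1)^{n_1+n_2}$. Take $\beta_{(0,k)}=1$ and $\beta_{(1,k)}=\chi(k)$ for $k\in\Sigma$, and all other coefficients zero. With $m_\tau=\sum_{k\in\Sigma}\chi(k)\tau(k)$, we get
\[
Y_\tau(\beta)Y_\tau(\beta)^*=\begin{bmatrix}|\Sigma|&m_\tau^*\\ m_\tau&|\Sigma|\end{bmatrix},\qquad\text{so}\qquad\|Y_\tau(\beta)\|^2=|\Sigma|+\|m_\tau\| .
\]
The operator $m_\sigma$ vanishes on the summands $\ell^2(\Z_2)$. Hence $\|m_\sigma\|=4\|\sum_{s\in S}\lambda_G(s)\|<|\Sigma|$. But $\sigma$ contains the characters $(-1)^{n_1}$ and $(-1)^{n_2}$, so $\sigma\otimes\sigma$ contains $\chi$, and $\|m_{\sigma\otimes\sigma}\|=|\Sigma|$. Thus $\|\hG(\beta)\|>\|\Gamma(\beta)\|$.
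\end{proof}

\subsection{Proof of Theorem~\ref{thm-mon}(iii)}
Fix a free ultrafilter $\mathcal U$ on $\N$. By \L o\'s's theorem \cite[Theorem 4.1.9]{CK}, a structure and its ultrapower satisfy the same first-order sentences.

Let $G$ be the group of finitely supported permutations of $\N$. It is locally finite, hence amenable. So $\MM=\MM_{\Psi_{G,\N}}$ has SAP. The group $G$ contains every finite group, and the free group on two generators is residually finite. Hence this free group embeds in the ultrapower $G^{\mathcal U}$, which is therefore not amenable.

Let $\cA,\cX,\cL\subset\MM$ be the rows, columns and colors of $\Psi_{G,\N}$. They satisfy the hypotheses of Lemma~\ref{lem-descent}, which are first-order statements about $(\MM,\cA,\cX,\cL)$. So the subsets $\cA^{\mathcal U},\cX^{\mathcal U},\cL^{\mathcal U}$ of the cancellative monoid $\MM^{\mathcal U}$ satisfy them too. Ultrapowers commute with finite products and finite disjoint unions, and leave finite sets unchanged. Hence the restriction of the product of $\MM^{\mathcal U}$ to $\cA^{\mathcal U}\times\cX^{\mathcal U}$ is the table $\Psi_{G^{\mathcal U},\N^{\mathcal U}}$. This table fails SAP by Proposition~\ref{prop-amen}. By Lemma~\ref{lem-descent}, so does $\MM^{\mathcal U}$. \qed

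\begin{remark}\label{rem-strict}
Being lunar at infinity is expressed by first-order sentences, one for each value of $(|U|,|V|,|F|)$. It therefore passes to ultrapowers. So the monoid $\MM$ just constructed is weakly lunar but not lunar at infinity. The monoid \eqref{fp} is lunar at infinity but not lunar.
\end{remark}

\section{Families absorbed by lunar maps}

\begin{proof}[Proof of Theorem~\ref{thm-abs}]
{\it Step 1. A lunar Hankel system splits.} Let $\mathcal C$ be the set of connected components of the coincidence graph, and let $[w]$ be the component of a vertex $w$. For $a\in\cA$ and $x\in\cX$, define
\[
B_a:\ell^2(\cA)\to\ell^2(\mathcal C),\quad B_ae_b=e_{[(a,b)]},\qquad
C_x:\ell^2(\cX)\to\ell^2(\mathcal C),\quad C_xe_y=e_{[(x,y)]} .
\]
If $(a,b)$ and $(a,b')$ lie in the same leaf, they have a common neighbor $(x,y)$. Then $by=ax=b'y$, so $b=b'$. Hence $B_a$ is an isometry, and likewise $C_x$. Since leaves are complete, $\langle C_xe_y,B_ae_b\rangle=\one(ax=by)$. This says that
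\begin{equation}\label{split}
\Gamma_{ax}=B_a^*C_x .
\end{equation}

{\it Step 2. A table whose Hankel system splits is lunar.} If $\Gamma_{ax}=P_aQ_x$ with contractions $P_a,Q_x$, then
\[
\langle Q_xe_y,P_a^*e_b\rangle=\one(ax=by).
\]
So $ax=by$ exactly when $Q_xe_y$ and $P_a^*e_b$ are the same unit vector. The three hypotheses of \eqref{lunar} give $P_c^*e_d=Q_xe_y=P_a^*e_b=Q_ze_w$. Hence $cz=dw$.

{\it Step 3. Split families are absorbed.} The operator $\sum_\ell\beta_\ell\otimes\Gamma_\ell\otimes y_\ell$ has the block matrix
\[
[\beta_{ax}\otimes P_aQ_x]_{a,x}=\operatorname{diag}(1\otimes P_a)\,[\beta_{ax}\otimes I]_{a,x}\,\operatorname{diag}(1\otimes Q_x).
\]
Its norm is at most $\|\Gamma(\beta)\|$.

{\it Step 4. Families absorbed by a lunar table split.} Regard $\Gamma_\ell$, $B_a$ and $C_x$ as operators on $\ell^2(\cA)\oplus\ell^2(\cX)\oplus\ell^2(\mathcal C)$. Applying \eqref{fact} to the complete contraction $\Gamma_\ell\mapsto\Gamma_\ell\otimes y_\ell$, we get
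\[
\Gamma_\ell\otimes y_\ell=R^*\pi(\Gamma_\ell)S .
\]
Define contractions by $S_x\xi=S(e_x\otimes\xi)$ and $R_a\eta=R(e_a\otimes\eta)$. Take $\ell=ax$ and compare the $(a,x)$ entries. By \eqref{split},
\[
y_{ax}=R_a^*\pi(\Gamma_{ax})S_x=\big(R_a^*\pi(B_a^*)\big)\big(\pi(C_x)S_x\big).
\]
This is the required splitting.
\end{proof}

\end{document}
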